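\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\SO}{SO}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conformally flat quasi-Einstein metrics]{Conformally flat quasi-Einstein metrics and the dimension bound in B\"ohm's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed, locally conformally flat, nontrivial $m$-quasi-Einstein manifolds of dimension $n\geq4$ exist if and only if $m+n<10$. In dimension three they exist for $m\leq8$, which gives a new Einstein metric on $S^3\times S^8$, and do not exist for $m\geq12$. We also classify the examples with boundary when $m$ or $n$ is large. It follows that only finitely many spheres carry non-round doubly warped Einstein metrics.
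\end{abstract}
\maketitle

\section{Introduction}

A smooth metric measure space $(M^n,g,v^m\dvol)$ is \emph{quasi-Einstein} if
\[ \Ric-mv^{-1}\nabla^2v=\lambda g \]
for some constant $\lambda$. Throughout, $n\geq3$, the parameter $m>1$ is real, and $M$ is compact and connected. The function $v$ is positive in the interior and vanishes on the boundary, if there is one. The space is \emph{nontrivial} if $v$ is nonconstant. For integer $m$, these spaces are the bases of warped product Einstein metrics with $m$-dimensional fiber.

The equation interpolates between Einstein metrics and gradient Ricci solitons. At both extremes, a closed locally conformally flat solution has constant curvature (see \cite{ELM} for solitons). In between this is false: B\"ohm \cite{Bohm} found nontrivial rotationally symmetric solutions on $S^n$ for all integers $m\geq2$ with $m+n\leq9$. Locally conformally flat solutions are known to be warped products \cite{CMMR,HPW}, but this does not decide which global solutions exist. Case \cite[Remark~7.2]{Case} posed the problem of classifying them, and singled out the question of whether B\"ohm's bound is essential.

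Later work has concerned existence. Nienhaus and Wink \cite{NW} found non-round doubly warped Einstein metrics on $S^{10}$, Buttsworth and Hodgkinson \cite{BH} found one on $S^{12}$, and Wang \cite{Wang} found examples on $S^{11}$, $S^{12}$ and $S^{13}$. Huang \cite{Huang} and Wang \cite{Wang} found a non-product metric on $S^3\times S^7$. For nonexistence we know only of numerical evidence \cite{NW,Wang}. Our main result answers Case's question.

\begin{thm}\label{thm:closed}
Let $m>1$.
\begin{enumerate}
\item For $n\geq4$, there is a closed, locally conformally flat, nontrivial quasi-Einstein space $(M^n,g,v^m\dvol)$ if and only if $m+n<10$.
\item For $n=3$, there is such a space if $m\leq8$, and there is none if $m\geq12$.
\end{enumerate}
\end{thm}

Thus outside these ranges of existence, and apart from the window $n=3$, $8<m<12$, every closed locally conformally flat solution is a spaceform with constant density. There is also a classification with boundary.

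\begin{thm}\label{thm:boundary}
Let $(M^n,g,v^m\dvol)$ be locally conformally flat and quasi-Einstein, with nonempty boundary. Suppose that $m\geq2$ and $\max\{m,n-1\}\geq30$. Up to rescaling $g$ and $v$, the universal cover is either
\begin{enumerate}
\item the hemisphere $dt^2+\sin^2t\,g_{S^{n-1}}$, $0\leq t\leq\frac\pi2$, with $v=\cos t$, or
\item the cylinder $dt^2+\frac{n-2}{m}g_{S^{n-1}}$, $0\leq t\leq\pi$, with $v=\sin t$.
\end{enumerate}
\end{thm}

For integer $m$ these are statements about Einstein metrics.

\begin{cor}\label{cor:einstein}
Let $p,q\geq2$ be integers and $G=\SO(p+1)\times\SO(q+1)$.
\begin{enumerate}
\item $S^{p+1}\times S^q$ carries a $G$-invariant Einstein metric other than the product if $p+q\leq8$ or $(p,q)\in\{(2,7),(2,8)\}$. It carries none in any other case, except possibly when $p=2$ and $q\in\{9,10,11\}$.
\item If $\max\{p,q\}\geq30$, then every $G$-invariant Einstein metric on $S^{p+q+1}$ is round.
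\end{enumerate}
\end{cor}

In (1), existence for $p+q\leq8$ and for $(2,7)$ is due to the authors named above. The metric on $S^3\times S^8$ appears to be new; the numerical experiments of \cite{Wang} suggested that there were no further examples. Nienhaus and Wink \cite[Conjecture~B]{NW} conjectured that only finitely many even-dimensional spheres carry non-round Einstein metrics of cohomogeneity one. Part (2) proves this for the doubly warped actions on which the conjecture was based.

Following B\"ohm, we count the critical points of the ratio of the two warping functions. His construction bounds this number from below for solutions near a singular one. We need an upper bound for all solutions, and at the threshold there is no room to spare. We obtain it from barriers built on the explicit Ricci flat metrics of Dancer and Wang \cite{DW} on $\mathbb R^4\times S^6$ and $\mathbb R^3\times S^8$. No computer assistance is needed.

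This article is organized as follows.

In Section~\ref{sec:ode}, we reduce the problem to a system of ordinary differential equations.

In Section~\ref{sec:first}, we show that solutions with at most one critical point are standard.

In Section~\ref{sec:sharp}, we prove the sharp estimate for the second critical point.

In Section~\ref{sec:large}, we treat large $m$ by changing conformal scale, and prove the rigidity statements.

In Section~\ref{sec:existence}, we prove the existence statements.

In Section~\ref{sec:conclusion}, we discuss what remains open. Appendix~\ref{sec:poly} verifies the one-variable inequalities used in Section~\ref{sec:large}.

\section{The Reduced Equations}\label{sec:ode}

We use the following results of He, Petersen and Wylie \cite[Theorem~1.2, Sections~2 and~4]{HPW}, valid for $m>1$.
\begin{itemize}
\item A complete nontrivial quasi-Einstein space is compact if and only if $\lambda>0$.
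\item The function $\mu=v\Delta v+(m-1)\lvert\nabla v\rvert^2+\lambda v^2$ is constant, and the boundary is totally geodesic with $\nabla v\neq0$ on it.
\item If the space is also simply connected and locally conformally flat, then $g=dt^2+a(t)^2g_L$ and $v=v(t)$, with $g_L$ Einstein.
\end{itemize}

We may therefore pass to the universal cover, which is compact. By conformal flatness $L$ has constant curvature, and we may take it to be the unit sphere. Evaluating $\mu$ at a minimum of $v$ gives $\mu>0$, and we rescale $v$ so that $\mu=m-1$. Put
\[ p=n-1,\quad q=m,\quad N=p+q,\quad A=\frac{a'}{a},\quad B=\frac{v'}{v},\quad H=pA+qB. \]
The equations become
\begin{equation}\label{eqn:ode}
\begin{gathered}
A'+HA=\frac{p-1}{a^2}-\lambda,\qquad B'+HB=\frac{q-1}{v^2}-\lambda,\\
H'+pA^2+qB^2=-\lambda .
\end{gathered}
\end{equation}
They are symmetric under $(a,p)\leftrightarrow(v,q)$, and we regard $p,q>1$ as real parameters. Unless otherwise stated $\lambda>0$, so $H$ is strictly decreasing.

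An \emph{$a$-end} is an endpoint at which $a=0$, $\lvert a'\rvert=1$, $v>0$ and $v'=0$. A \emph{$v$-end} is defined symmetrically. Poles of $M$ are $a$-ends, and boundary components are $v$-ends. The initial value problem at an $a$-end is a regular singular one, in which $p$ and $q$ enter only as parameters (cf.\ \cite[Theorem~2.3]{Bohm}). For each $\lambda$ and $v(0)>0$ it has a unique solution. This depends continuously on the data, and $a$ is odd and $v$ is even in $t$.

Define
\[ w=A-B,\qquad x=AB-\frac{v''}{v},\qquad y=AB-\frac{a''}{a}. \]
From \eqref{eqn:ode} we get $\lambda=py+qx-NAB$ and $(p-1)a^{-2}=(p-1)(y+Aw)+qx$. Differentiating these two identities gives the last two equations in
\begin{equation}\label{eqn:xy}
\begin{aligned}
A'&=-y-Aw, & x'&=-(p+1)Ax+(p-1)By,\\
B'&=-x+Bw, & y'&=-(q+1)By+(q-1)Ax .
\end{aligned}
\end{equation}
The functions $\Gamma=By-Ax$ and $K=\frac{x}{p-1}+\frac{y}{q-1}$ then satisfy
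\begin{equation}\label{eqn:gamma}
\Gamma'=-H\Gamma+2w(By+Ax),\qquad (v^2K)'=-\frac{2v^2wx}{p-1}.
\end{equation}

Consider a solution with an $a$-end at $t=0$, and put $B_0=B'(0)$ and $y_0=y(0)$. Then $py_0=\lambda+NB_0$, and
\begin{equation}\label{eqn:tip}
x=\frac{p-1}{p+3}B_0y_0t^2+O(t^4),\qquad \Gamma=\frac{4}{p+3}B_0y_0t+O(t^3).
\end{equation}
By uniqueness, $B_0=0$ gives the \emph{product solution}, with $v$ constant. Likewise $y_0=0$ gives the \emph{round solution}, a rescaling of $(a,v)=(\sin t,\cos t)$.

Finally, set
\[ r=\sqrt{\frac{q-1}{p-1}}\,\frac av,\qquad\text{so that}\qquad \frac{r'}{r}=w,\qquad w'+Hw=\frac{q-1}{v^2}\left(r^{-2}-1\right). \]
A \emph{critical point} is a zero of $w$. At such a point $A=B=H/N$. Critical points are nondegenerate, since otherwise $r\equiv1$, which is incompatible with an $a$-end. Similarly, $A$ and $y$ have no common zero, since otherwise $a$ would be constant. Also $x$ and $y$ have no common zero unless the solution is round.

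\section{The First Critical Point}\label{sec:first}

\begin{lem}\label{lem:first}
Consider a solution leaving an $a$-end with $B_0y_0\neq0$. Up to and including the first critical point, the functions $B$, $y$ and $x$ have the signs of $B_0$, $y_0$ and $B_0y_0$, respectively. If $B_0>0$, then also $\Gamma>0$ there. If $y_0<0$, there is no critical point.
\end{lem}

\begin{proof}
Suppose that $B_0y_0>0$. Consider the maximal initial interval on which $w,A,x,\Gamma$ are positive, and suppose that it ends at an interior point $t_*$. On it $By>Ax>0$, so $\Gamma'\geq-H\Gamma$ and $\Gamma(t_*)>0$. Hence $B$ and $y$ keep their signs through $t_*$. Also $x(t_*)>0$, since a zero of $x$ would have $x'=(p-1)By>0$.

If $B_0>0$, then $A\geq B>0$ at $t_*$, so $w(t_*)=0$. If $y_0<0$, then $A(t_*)>0$, since a zero of $A$ would have $A'=-y>0$. In that case $w(t_*)>0$ as well, so there is no such $t_*$.

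The remaining case is $B_0<0<y_0$. Consider the maximal initial interval on which $w>0$, $B<0$ and $x<0$, with interior endpoint $t_*$. By \eqref{eqn:gamma}, $v^2K$ is positive and increasing, so $y>0$ through $t_*$. Thus $A'<0$ at any zero of $A$.

If $B(t_*)=0$, then $A(t_*)\geq0$, so $A\geq0$ throughout. Then $\Gamma'\leq-H\Gamma$, which gives $\Gamma(t_*)<0$. This contradicts $\Gamma(t_*)=-Ax\geq0$. Hence $B(t_*)<0$. Also $x(t_*)<0$, since a zero of $x$ would have $x'<0$. Therefore $w(t_*)=0$.
\end{proof}

We say that $(p,q)$ has \emph{property $(*)$} if every solution leaving an $a$-end has $H<0$ at its second critical point, whenever there is one.

\begin{prop}\label{prop:reduction}
\begin{enumerate}
\item A solution from an $a$-end to a $v$-end with no critical point is round.
\item If $(p,q)$ has property $(*)$, then every solution with two $a$-ends is the product solution.
\end{enumerate}
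\end{prop}

\begin{proof}
(1) Suppose that $y_0\neq0$. By Lemma~\ref{lem:first}, $v$ can reach zero only if $B_0<0$. Then $-x$ has the sign of $y_0$, which is the sign of $K(0)$. By \eqref{eqn:gamma}, $\lvert v^2K\rvert$ increases. But $v^2K\to0$ at a $v$-end.

(2) The number of critical points is odd. Suppose there are at least three. Reversing time changes the sign of $H$, so $H<0$ at the second critical point and $H>0$ at the penultimate one. This is impossible because $H$ decreases. Hence there is exactly one.

Suppose that $v$ is nonconstant. By Lemma~\ref{lem:first}, $y_0>0$ at both ends, and $xH>0$ at the critical point. Applying the lemma from the other end gives $xH<0$, a contradiction.
\end{proof}

\section{The Sharp Estimate}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
If $p\geq3$ and $N\geq9$, then $(p,q)$ has property $(*)$.
\end{prop}

\subsection{The barrier}
Where $A$, $x$, $y$ and $\Gamma$ are positive, put
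\[ \theta=\frac BA,\quad \sigma=\frac xy,\quad D=\theta-\sigma,\quad Z=\frac{\Gamma}{A^3},\quad s=1-\sigma,\quad k=p-1+(q+1)\sigma. \]
Let a dot denote $A^{-1}d/dt$. Since $y/A^2=Z/D$, equations \eqref{eqn:xy} and \eqref{eqn:gamma} give
\begin{equation}\label{eqn:proj}
\begin{gathered}
\dot\sigma=kD-2\sigma s,\qquad \dot\theta=Z+2\theta(1-\theta),\qquad \dot A=-A\left(\frac ZD+1-\theta\right),\\
\dot Z=\bigl(3-p-(q+3)\theta\bigr)Z+\frac ZD\bigl(3Z+2(1-\theta)(\theta+\sigma)\bigr).
\end{gathered}
\end{equation}
Set
\[ z=1+2\sigma,\qquad d=\frac{2\sigma s}{z},\qquad \Omega=\bigl\{(\sigma,D):\sigma>0,\ D>\max\{d,0\}\bigr\}. \]
The curve $D=d$, which is $\theta=3\sigma/z$, is traced by the explicit Ricci flat solution with $(p,q)=(3,6)$.

Let $\alpha=p-3\geq0$ and $\beta=N-9\geq0$, so that $q=6+\beta-\alpha$ and $k=2+7\sigma+\alpha s+\beta\sigma$. Define the continuous function
\[ \gamma_*(\sigma)=\begin{cases}\dfrac{9\sigma}{z^2}+\dfrac{2z}{3}-7d,&\sigma\leq1,\\[1ex] 4\sigma-1,&\sigma\geq1,\end{cases} \]
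and put $\gamma=\gamma_*+\beta\sigma/5$ and $h=7+\beta$. Our barrier is
\[ G=Z-\Psi,\qquad \Psi=-\tfrac43\sigma s+\gamma D+hD^2 . \]

The coefficient $\frac43$ is chosen so that
\[ 3Z+2(1-\theta)(\theta+\sigma)=3G+D\bigl(3\gamma+2-6\sigma+(3h-2)D\bigr). \]
Inserting this in \eqref{eqn:proj} gives the exact identity
\begin{equation}\label{eqn:G}
(A^3G)'=A^4\mP+A\ell\cdot A^3G,\qquad \ell=2-p-(q+6)\sigma+2\gamma+(h-q-2)D .
\end{equation}
Here $\mP=c_0+c_1D+c_2D^2+c_3D^3$, where, with $\gamma'=d\gamma/d\sigma$,
\begin{align*}
c_0&=-\tfrac43\sigma s\,(5\gamma+6-k-12\sigma),\\
c_1&=2\gamma(\gamma+1-2\sigma)+\tfrac43(1-2\sigma)k-\sigma s\left(\tfrac{28}{3}h-\tfrac43(q+5)-2\gamma'\right),\\
c_2&=k(h-\gamma')+\gamma(3h-q-3),\\
c_3&=h(h-q-1)=\alpha h .
\end{align*}

\begin{lem}\label{lem:P}
$\mP>0$ on $\Omega$.
\end{lem}

\begin{proof}
For $\sigma\geq1$ we have $c_2>0$, $c_3\geq0$, $c_0=\frac43(1+\alpha)\sigma s^2\geq0$, and
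\[ c_1=(\sigma-1)\left(40\sigma-\tfrac83+\tfrac43\alpha(3\sigma-1)\right)+\tfrac13\beta\sigma(22\sigma-20)+\tfrac2{25}\beta^2\sigma^2\geq0 . \]

Now let $\sigma\leq1$. Then
\[ \gamma_*=\frac{2-3\sigma-18\sigma^2+100\sigma^3}{3z^2},\qquad 7-\gamma_*'=\frac{4(8+39\sigma-12\sigma^2-8\sigma^3)}{3z^3}. \]
Expanding in $\alpha$ and $\beta$ gives
\[ \mP=\mP_0+\alpha\mP_1+\beta D\mP_2+\beta^2\left(\tfrac2{25}\sigma^2D+\tfrac65\sigma D^2\right)+\tfrac15\alpha\beta(4s+\sigma)D^2+\alpha hD^3 . \]
The last three terms are nonnegative. We treat the first three in turn.

The first term factors as
\begin{gather*}
\mP_0=(D-d)\left(c_*D+\frac{4s}{9z}(11-\sigma-136\sigma^2)\right),\\
c_*=\frac{4(22+137\sigma+177\sigma^2+92\sigma^3+544\sigma^4)}{3z^3}.
\end{gather*}
We have $\frac34z^3(c_*-28\sigma)=22+116\sigma+51\sigma^2-160\sigma^3+376\sigma^4>0$. So for $D>d$ the second factor of $\mP_0$ exceeds $\frac{4s}{9z}(11-\sigma-10\sigma^2)\geq0$. Thus $\mP_0>0$.

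Next,
\[ \mP_1=\tfrac43\left(\sigma(s-D)^2+s^2D\right)+\left(s(7-\gamma_*')+\gamma_*-\tfrac43\sigma\right)D^2 . \]
The last bracket equals $(34+121\sigma-252\sigma^2+32\sigma^3+200\sigma^4)/(3z^3)$. It is positive because $34+200\sigma^4\geq164\sigma^2$ and $\sigma\geq\sigma^2$.

Finally,
\[ \mP_2=\sigma\left(\tfrac45\gamma_*-\tfrac{88}{15}s-\tfrac{26}{15}\sigma\right)+\left(\sigma(7-\gamma_*')+2\gamma_*+\tfrac85+8\sigma\right)D . \]
Here
\[ \sigma(7-\gamma_*')+2\gamma_*=\frac{4z}3+\frac{2\sigma(1+6\sigma-24\sigma^2+152\sigma^3)}{3z^3}\geq\frac{4z}{3}. \]
Using this and $D\geq d$ gives $\mP_2\geq\sigma\left(\frac45(\gamma_*+6d)-\frac{26}{15}\sigma\right)$. Since $z\leq3$ and $d\leq\frac23$, we have $\gamma_*+6d\geq\frac73\sigma$. Hence $\mP_2\geq0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
By Lemma~\ref{lem:first}, we may assume that $B_0>0$ and that there is a first critical point $t_1$. On $(0,t_1]$ the functions $A,B,x,y,\Gamma$ are positive, and $0<\sigma<\theta\leq1$. At $t_1$ we have $\theta=1>3\sigma/z$, so $(\sigma,D)\in\Omega$. Let $(t_0,t_1]$ be the maximal interval on which $(\sigma,D)\in\Omega$.

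\smallskip
\emph{Step 1: $G>0$ on $(t_0,t_1]$.}
Suppose first that $t_0>0$. At $t_0$, the function $\theta-3\sigma/z$ vanishes and has nonnegative derivative. By \eqref{eqn:proj},
\[ Z\geq\frac{3}{z^2}(kd-2\sigma s)-2\theta(1-\theta)=\frac{d\,(9\sigma+3\alpha s+3\beta\sigma)}{z^2}. \]
On the other hand, $\Psi=d\left(9\sigma/z^2+\beta(\sigma/5+d)\right)$ there. The inequality $\sigma/5+d\leq3\sigma/z^2$ is equivalent to $3z-\frac45z^2\leq3$, which always holds. Thus $G(t_0)\geq0$, and the claim follows from \eqref{eqn:G} and Lemma~\ref{lem:P}.

By \eqref{eqn:tip}, $\theta/\sigma\to(p+3)/(p-1)$ as $t\to0$. So $t_0=0$ can occur only if $p=3$. In that case $D=2\sigma+O(t^4)$, whence $G=O(t^4)$ and $A^3G=O(t)$. Also $A\ell=\frac1{3t}+O(t)$. The integrating factor in \eqref{eqn:G} is therefore comparable to $t^{-1/3}$, and integrating from $0$ again gives $G>0$.

\smallskip
\emph{Step 2: $\Gamma$ stays positive until $A$ vanishes.}
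Let $t_2>t_1$ be the first zero of one of $A,x,\Gamma$. On $[t_1,t_2)$, any zero of $w$ has $w'=x-y=-\Gamma/A<0$. So there is no second critical point before $t_2$, and we may assume that $t_2$ exists. On $(t_1,t_2)$ we have $\theta>1$ and $D>0$, so the solution remains in $\Omega$.

We have $y(t_2)>0$. Indeed, if $y(t_2)=0$, then $\Gamma\geq0$ forces $Ax=0$ at $t_2$, which was excluded in Section~\ref{sec:ode}. Hence $\sigma$ and $AD=\Gamma/y$ are bounded near $t_2$, and so is $A\ell$. By \eqref{eqn:G}, the function
\[ A^3G=\Gamma+\tfrac43A^3\sigma s-\gamma A^2\,\frac\Gamma y-hA\left(\frac\Gamma y\right)^2 \]
is positive at $t_2$.

If $\Gamma(t_2)=0$, this says that $A^3\sigma s>0$. But then $A>0$ and $\sigma=\theta\geq1$, a contradiction. So $\Gamma(t_2)>0$. A zero of $x$ would then have $x'=(p-1)\Gamma>0$, so $x(t_2)>0$. Therefore $A(t_2)=0$, and $B,y>0$ at $t_2$.

\smallskip
\emph{Step 3: $A$ stays negative.}
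Just after $t_2$ we have $A<0$, $w<0$, $x>0$ and $\Gamma>0$. While these hold,
\[ \Gamma'=(2w-H)\Gamma+4wAx\geq(2w-H)\Gamma, \]
so $\Gamma$ cannot reach zero. As before, neither can $x$. If $A$ reached zero with $w\leq0$, then $B\geq0$ and $By=\Gamma>0$, so $A'=-y<0$, which is impossible. Hence $A<0$ at the second critical point, and $H=NA<0$ there. \qed

\section{Large Values of $q$}\label{sec:large}

\begin{prop}\label{prop:large}
Let $p\geq2$.
\begin{enumerate}
\item If $q\geq12$, then $(p,q)$ has property $(*)$.
\item If $q\geq30$, then a solution from an $a$-end to a $v$-end has no critical point.
\end{enumerate}
\end{prop}

\subsection{The scale $v=1$}
As in the conformal approach of \cite{Case}, we pass to the metric $v^{-2}g$. Define
\[ d\tau=\frac{\sqrt{q-1}}{v}\,dt,\qquad W=\frac{r_\tau}{r},\qquad F=1-r^{-2},\qquad \psi=\frac{v(H-B)}{\sqrt{q-1}}, \]
with $\tau=0$ at the $a$-end. Then \eqref{eqn:ode} gives
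\begin{equation}\label{eqn:fermat}
W_\tau=-\psi W-F,\qquad F_\tau=2W(1-F),\qquad \psi_\tau=\frac{(\psi-pW)^2}{N-1}-pW^2-1 .
\end{equation}
At a critical point, $\psi$ has the sign of $H$. At a $v$-end, $(W,F)\to\bigl((q-1)^{-1/2},1\bigr)$.

Since $N-1=(q+1)+(p-2)$, the Cauchy--Schwarz inequality eliminates $p$:
\begin{equation}\label{eqn:clock}
\psi_\tau\leq\varepsilon(\psi-2W)^2-2W^2-1\qquad\text{for every }\varepsilon\geq\frac1{q+1}.
\end{equation}
A second application gives $\psi_\tau\leq\psi^2/(q-1)-1$. So $\psi$ is strictly decreasing wherever $\psi^2<q-1$.

By \eqref{eqn:fermat}, $W$ remains positive up to and including the first time $\tau_0$ at which $r=1$. If there is no such time, there are no critical points, so we assume that $\tau_0$ exists.

\begin{lem}\label{lem:entry}
If $q\geq12$, then $\psi(\tau_0)\leq\frac52$. If $q\geq24$, then $\psi(\tau_0)\leq\frac73$.
\end{lem}

\begin{proof}
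On $(0,\tau_0]$ put
\[ b=\frac Wr>0,\qquad \chi=\frac{\psi-2W}{r},\qquad \xi=1+\frac Fb\leq1 . \]
The Ricci flat solution with $(p,q)=(2,8)$ is $\xi\equiv0$, $\chi\equiv3$. Let a dot now denote $r^{-1}d/d\tau$. Using $r^{-2}=1+b(1-\xi)$, we obtain from \eqref{eqn:fermat} and \eqref{eqn:clock} that
\begin{equation}\label{eqn:xi}
\begin{aligned}
\dot\xi&=\xi(1+\xi)+(3-\chi)(1-\xi)-b\xi(1-\xi)(2-\xi),\\
\dot b&=b(1-\xi-\chi)+b^2(\xi^2-2\xi-2),\\
\dot\chi&\leq\varepsilon\chi^2-1+b(\chi-3+3\xi)+2b^2\xi(2-\xi).
\end{aligned}
\end{equation}
Take $(\kappa,\varepsilon)=(\frac34,\frac1{13})$ in the first case and $(\kappa,\varepsilon)=(1,\frac1{25})$ in the second. Let $(\tau_1,\tau_0]$ be the maximal interval on which $\xi>0$. On it define
\[ e=\frac{2\xi}{1+2\xi}\in\left(0,\tfrac23\right],\qquad f=\kappa e,\qquad \zeta=2\xi b,\qquad S=\chi+\zeta+f . \]
Since $S(\tau_0)=\psi(\tau_0)+\frac23\kappa$, it suffices to prove that $S\leq3$.

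This holds at $\tau_1$. If $\tau_1>0$, then $\xi=0$ and $0\leq\dot\xi=3-\chi$ there. If $\tau_1=0$, then $p=2$, because $\xi\to1-\sqrt{p-1}$ as $\tau\to0$. In that case $b\sim\tau^{-2}$ and $\xi=\xi_2\tau^2+O(\tau^4)$ with $\xi_2\geq0$. The first equation of \eqref{eqn:xi} gives $\chi\to3-4\xi_2$, so $S\to3-2\xi_2\leq3$.

Now suppose that $S=3+\eta$ at some point, with $\eta>0$ small. Writing $f'=df/d\xi$, equations \eqref{eqn:xi} give
\begin{align*}
\dot S&\leq\varepsilon\chi^2-1+f'\bigl(\xi(1+\xi)+(f-\eta)(1-\xi)\bigr)\\
&\qquad+b\bigl(\xi+f-\eta+f'\xi^2(1-\xi)\bigr)-2\xi b^2\\
&\leq-(C_0-C_1\zeta+C_2\zeta^2)+\varepsilon(6\eta+\eta^2),
\end{align*}
where
\begin{align*}
C_0&=1-\varepsilon(3-\kappa e)^2-\tfrac12\kappa e(2-e)-\kappa^2e(1-e)(2-3e),\\
C_1&=\tfrac12+\kappa\left(1-\tfrac12e-\tfrac34e^2\right)-2\varepsilon(3-\kappa e),\\
C_2&=\frac{1-e}{e}-\varepsilon .
\end{align*}
By Appendix~\ref{sec:poly}, $C_0-C_1\zeta+C_2\zeta^2$ has a positive lower bound independent of $e$ and $\zeta$. So $\dot S<0$ at such a point. Hence $S$ never reaches $3+\eta$, for any small $\eta>0$.
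\end{proof}

\subsection{Comparison of angles}
We use the following polynomials in $\psi$ for the two parts of Proposition~\ref{prop:large}:
\begin{align*}
&(1)\quad P=\left(\tfrac{25}4-\psi^2\right)\left(\psi^2-\tfrac34\right),&& R=\tfrac65\psi\left(\psi^2-\tfrac{19}4\right),&&\varepsilon=\tfrac1{13},\\
&(2)\quad P=-\psi^3+1.5\psi^2+2.6\psi-1.5,&& R=1.1\psi^2-1.5\psi-1,&&\varepsilon=\tfrac1{31}.
\end{align*}
Let $\psi_0$ be the largest zero of $P$. In case (1), $\psi_0=\frac52$, and we set $I=[0,\psi_0]$. In case (2), $\frac73<\psi_0<\frac{12}5$, and we set $I=[-4,\psi_0]$. Put
\[ \Delta=PR'-P'R,\qquad Q=2R^2+\psi PR+P^2 . \]
Appendix~\ref{sec:poly} shows that $\Delta>0$ on $I$, and that
\begin{equation}\label{eqn:test}
\Delta\left(1+2W^2-\varepsilon(\psi-2W)^2\right)-Q+2WPR>0\qquad\text{if }\psi\in I\text{ and }WR\geq0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
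For $\tau\geq\tau_0$, let $\vartheta$ be the continuous argument of the vector $(W,F)$, with $\vartheta(\tau_0)=0$. By \eqref{eqn:fermat},
\begin{equation}\label{eqn:angle}
(W^2+F^2)\vartheta_\tau=2W^2(1-F)+\psi WF+F^2 .
\end{equation}
This is positive when $W=0$, so the $j$th critical point occurs at $\vartheta=(j-\frac12)\pi$.

Let $\Theta(\psi)$ be the continuous argument of $(R,P)$ on $I$, with $\Theta(\psi_0)=0$. Then $\Theta'=-\Delta/(R^2+P^2)<0$. By Lemma~\ref{lem:entry}, $\psi(\tau_0)\leq\psi_0$, and $\psi$ decreases while it lies in $I$.

If $\vartheta=\Theta(\psi)$ at some time, then $(W,F)$ is a positive multiple of $(R,P)$. By \eqref{eqn:clock}, \eqref{eqn:angle} and \eqref{eqn:test},
\[ (R^2+P^2)\bigl(\Theta(\psi)-\vartheta\bigr)_\tau=-\Delta\psi_\tau-Q+2WPR>0 . \]
Hence $\vartheta<\Theta(\psi)$ for $\tau>\tau_0$, as long as $\psi\in I$.

In case (1), $\Theta(0)=\frac{3\pi}2$. So the second critical point has $\psi<0$, and hence $H<0$.

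In case (2), we have $P(-4)=76.1$, $R(-4)=22.6$ and $Q(-4)<0$. Counting the zeros of $P$ and $R$ gives $\Theta(-4)=2\pi+\arctan(76.1/22.6)$. Once $\psi\leq-4$, this inequality persists. By \eqref{eqn:angle}, we then have $\vartheta_\tau<0$ whenever $\vartheta=\Theta(-4)$. So $\vartheta\leq\Theta(-4)$ for all $\tau\geq\tau_0$.

A solution reaching a $v$-end has an even number $2j$ of critical points, and $\vartheta\to2\pi j+\arctan\sqrt{q-1}$. Since $\sqrt{q-1}>76.1/22.6$, we must have $j=0$.
\end{proof}

\subsection{Rigidity}
The universal cover of a nontrivial closed example is a solution with two $a$-ends and nonconstant $v$. Thus Propositions~\ref{prop:reduction}(2), \ref{prop:sharp} and~\ref{prop:large}(1) prove the nonexistence statements of Theorem~\ref{thm:closed}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Suppose that the universal cover has one $a$-end and one $v$-end. After interchanging $(a,p)$ and $(v,q)$ if necessary, we have $p\geq2$ and $q\geq30$. By Propositions~\ref{prop:large}(2) and~\ref{prop:reduction}(1), the solution is round, and the cover is the hemisphere.

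Otherwise there are two $v$-ends. After the interchange there are two $a$-ends, with $(p,q)=(m,n-1)$. This pair has property $(*)$, by Proposition~\ref{prop:sharp} if $m\geq30$ and by Proposition~\ref{prop:large}(1) if $n-1\geq30$. So we have the product solution, and the cover is the cylinder.
\end{proof}

\section{Existence}\label{sec:existence}

\begin{prop}\label{prop:exist}
Suppose that $p\geq2$ and $N<9$, or that $p=2$ and $7\leq q\leq8$. Then there is a solution with two $a$-ends and nonconstant $v$.
\end{prop}

The counting and convergence arguments below are B\"ohm's \cite{Bohm}. We include them because $q$ is real. The new ingredient is Step~3, which produces an extra critical point even though the Ricci flat solution with $(p,q)=(2,8)$ has none.

\begin{proof}
Fix $v(0)=1$ and let $\lambda$ vary in $[0,q-1]$. The value $\lambda=q-1$ gives the product solution, and $B_0>0$ for smaller $\lambda$.

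\smallskip
\emph{Step 1: Counting.}
Put $\mV=(a^pv^q)^{1/N}$. By \eqref{eqn:ode},
\begin{equation}\label{eqn:J}
J:=\mV^2\left(\frac{p(p-1)}{a^2}+\frac{q(q-1)}{v^2}+\frac{pq}{N}w^2\right)=(N-1)\mV^2\left(\frac{H^2}{N}+\lambda\right),
\end{equation}
and $J'=-2(N-1)pqN^{-2}H\mV^2w^2$. As a function of $(\log r,\mV w)$, the quantity $J$ is proper and has a unique minimum, at the origin. While $H\geq0$, the function $J$ is nonincreasing and $\mV$ is nondecreasing. So for $\lambda>0$ the solution exists until a finite time $t_\lambda$ at which $H=0$.

The number of critical points in $(0,t_\lambda]$ is locally constant in $\lambda$ unless $w(t_\lambda)=0$. It is at most one for $\lambda$ near $q-1$. We will show that it is at least two for small $\lambda>0$. It follows that $w(t_\lambda)=0$ for some $\lambda\in(0,q-1)$. Then $A=B=0$ at $t_\lambda$, and reflection about $t_\lambda$ gives the required solution.

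\smallskip
\emph{Step 2: The limit $\lambda\to0$.}
For $\lambda=0$, \eqref{eqn:J} shows that $H>0$ always. The pair $(\log r,\mV w)$ solves an autonomous system in the time $\int dt/\mV$, and it tends to the origin by LaSalle's principle.

Fix $M>0$. By continuous dependence and the monotonicity of $J$, the pair tends to the origin uniformly on the interval where $0\leq H\leq M\sqrt\lambda$, as $\lambda\to0$. Rescale so that $\lambda=N$, and translate $t$ so that $t_\lambda=\frac\pi2$. On this interval,
\[ H\to N\cot t,\qquad (q-1)v^{-2}\to(N-1)\sin^{-2}t . \]
After normalization and passage to a subsequence, $\log r$ converges in $C^1$ to a nonzero solution of
\[ u''+N\cot t\,u'+2(N-1)\sin^{-2}t\;u=0 . \]
As a function of $X=\cot t$, the quantity $\Pi=u'\sin^2t$ is a nonzero solution of
\[ L\Pi:=(1+X^2)\Pi_{XX}-(N-4)X\Pi_X+N\Pi=0 . \]
Its zeros are simple. So each zero in the interior of the interval yields a critical point with $H>0$ for small $\lambda$.

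The exponents of $L$ at infinity have discriminant $(N-1)(N-9)$. If $N<9$, every solution therefore has at least two zeros in the interval once $M$ is large. This finishes the proof in that case.

If $9\leq N\leq10$, then $L(X^2-\frac15)=(10-N)(X^2+\frac15)\geq0$. Hence the form
\[ \int\left((1+X^2)\Pi_X^2-N\Pi^2\right)(1+X^2)^{1-N/2}\,dX \]
is finite and nonpositive on $\max\{X^2-\frac15,0\}$. This function has a corner at $X=5^{-1/2}$, so it is not a minimizer on $(\frac13,\infty)$. Thus the form is negative on some function with compact support in $(\frac13,\infty)$. By Sturm's theory, every solution of $L\Pi=0$ vanishes in a fixed bounded subinterval.

So there is an $M$ such that, for all small $\lambda$, some critical point has $0<H\leq M\sqrt\lambda$. It remains to show that $H/\sqrt\lambda\to\infty$ at the first critical point. Since $H>0$ there, by \eqref{eqn:J} it suffices to show that $\lambda v^2\to0$ there.

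\smallskip
\emph{Step 3: An early critical point.}
Let $p=2$ and $7\leq q\leq8$. We use the variables of Section~\ref{sec:large}. Put $\varphi=\psi-2W=(q+1)v_\tau/v$ and $E=\frac{q+1}{q-1}\lambda v^2$. The second equation in \eqref{eqn:ode} becomes $\varphi_\tau=q+1-E-\varphi\psi$. Hence $U=r_\tau-1+r^2$ and $V=3r-\varphi$ satisfy
\[ U_\tau=-\frac{1+r_\tau}{r}\,U+r_\tau V,\qquad V_\tau=-(\varphi+3r+2W)V+9U+E+8-q . \]
Both vanish at $\tau=0$, and both are positive from then until the first critical point. In particular $\varphi<3r$ there.

Let $c$ and $C$ denote positive constants independent of small $\lambda$. Since $E\geq\lambda$, the two equations give $U(\tau_*)\geq c\lambda$ at a fixed small time $\tau_*$. While $r\leq1$, the inequality $U>0$ gives $r\geq\tanh\tau$. Hence $U_\tau\geq-(\coth\tau+W)U$, and
\[ r_\tau\geq U\geq c\lambda e^{-\tau}\qquad\text{for }\tau_*\leq\tau\leq\tau_0 . \]
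If $\tau_*\leq\tau\leq\tau_0-1$, it follows that
\[ c\lambda e^{-\tau}\leq r(\tau+1)-r(\tau)\leq1-\tanh\tau\leq2e^{-2\tau}. \]
Thus $e^{\tau_0}\leq C/\lambda$. Since $\varphi<3$ up to $\tau_0$,
\[ \lambda v^2(\tau_0)\leq\lambda e^{6\tau_0/(q+1)}\leq C\lambda^{1/4}. \]

Between $\tau_0$ and the first critical point we have $\psi>0$, and $r\leq C$ by the monotonicity of $J$. By \eqref{eqn:fermat}, $(F/W)_\tau\geq2r^{-2}+(F/W)^2$ there. So the first critical point occurs by time $\tau_0+C$. As $\varphi<3r\leq C$ in the meantime, $\lambda v^2\leq C\lambda^{1/4}$ at that point.
\end{proof}

For $p=n-1$ and $q=m$, Proposition~\ref{prop:exist} gives a nontrivial rotationally symmetric quasi-Einstein metric on $S^n$. Such a metric is locally conformally flat. This completes the proof of Theorem~\ref{thm:closed}.

\begin{proof}[Proof of Corollary~\ref{cor:einstein}]
A $G$-invariant metric has the form $dt^2+a^2g_{S^p}+v^2g_{S^q}$, and it is Einstein exactly when \eqref{eqn:ode} holds. The solution has two $a$-ends on $S^{p+1}\times S^q$, and one end of each kind on $S^{p+q+1}$. Apply Theorem~\ref{thm:closed}, Theorem~\ref{thm:boundary} and Proposition~\ref{prop:exist} with $n=p+1$ and $m=q$.
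\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{remark}
Theorem~\ref{thm:closed} is sharp for $n\geq4$, but we have not decided the case $n=3$, $8<m<12$. The constant $30$ in Theorem~\ref{thm:boundary} is not expected to be optimal. The largest value of $\max\{p,q\}$ for which a non-round metric is known is $10$ \cite{Wang}. We make no claim about noncompact spaces or about other cohomogeneity one actions.
\end{remark}

\begin{remark}
The splitting theorem of \cite{HPW} requires only that the Weyl tensor be harmonic and that its radial component, obtained by inserting $\nabla v$ in the first and last slots, vanish. The nonexistence statements of Theorem~\ref{thm:closed} therefore hold under these weaker hypotheses. In the other direction, the factor $S^8$ in the new metric on $S^3\times S^8$ can be replaced by any closed Einstein eight-manifold with positive scalar curvature.
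\end{remark}

\appendix
\section{Elementary Inequalities}\label{sec:poly}

\subsection*{The inequality in Lemma~\ref{lem:entry}}
Recall that $0<e\leq\frac23$. We use $e^3\leq\frac23e^2$ and $e^4\leq\frac49e^2$ to estimate $C_1^2$.

For $(\kappa,\varepsilon)=(\frac34,\frac1{13})$,
\begin{gather*}
13C_0=4-19.875e+40.875e^2-21.9375e^3,\\
13C_1=10.25-3.375e-7.3125e^2,\qquad 13eC_2=13-14e .
\end{gather*}
Then $169(0.72\,eC_2-C_1^2)\geq16.6-61.9e+81e^2>0$, so $C_1^2/(4C_2)\leq0.18e$. With $j=e-0.4\leq\frac4{15}$,
\[ 13(C_0-0.18e)=0.25-0.045j+14.55j^2-21.9375j^3>0.24 . \]

For $(\kappa,\varepsilon)=(1,\frac1{25})$,
\begin{gather*}
C_0=0.64-2.76e+5.46e^2-3e^3,\\
C_1=1.26-0.42e-0.75e^2,\qquad eC_2=1-1.04e .
\end{gather*}
Then $1.8\,eC_2-C_1^2\geq0.21-0.82e+1.04e^2>0$, so $C_1^2/(4C_2)\leq0.45e$. With $j=e-0.5\leq\frac16$,
\[ C_0-0.45e=0.025+0.96j^2-3j^3\geq0.025 . \]

\subsection*{Reduction of \eqref{eqn:test}}
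Put $E_\nu=(1-\psi^2/\nu)\Delta-Q$. Where $P\geq0$, we have $WPR\geq0$. By Cauchy--Schwarz it then suffices that $E_{11}>0$ in case (1), and that $E_{29}>0$ in case (2).

Where $P<0$, we use $2WPR\geq-\eta\Delta W^2-P^2R^2/(\eta\Delta)$, with $\eta=1$ in case (1) and $\eta=\frac32$ in case (2). By Cauchy--Schwarz it then suffices that
\[ E_9>\frac{P^2R^2}{\Delta}\quad\text{in case (1)},\qquad E_{23}>\frac{2P^2R^2}{3\Delta}\quad\text{in case (2)}. \]

\subsection*{Case (1)}
Let $X=\psi^2$. The polynomial $\Delta=1.2X^3-8.7X^2+23.025X+26.71875$ is increasing in $X$, hence positive, and
\begin{align*}
11E_{11}&=X^4-10.88X^3+40.885X^2-60.255X+52.20703125\\
&=(X^2-5.44X+5.5)^2+0.2914X^2-0.415X+21.95703125>0 .
\end{align*}
On $I$, the condition $P<0$ means $X<\frac34$. There
\[ 26.7\leq\Delta\leq39.6,\qquad R^2\leq32.5X,\qquad \lvert P\rvert\leq\tfrac{25}4\left(\tfrac34-X\right). \]
Hence $P^2R^2/\Delta\leq48X(\frac34-X)^2$ and $E_9\geq E_{11}-0.8X$. With $j=X-\frac13\leq\frac5{12}$,
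\[ E_9-\frac{P^2R^2}{\Delta}\geq4.74-33.28X+74.97X^2-48X^3\geq0.19+0.7j+6.9j^2>0 . \]

\subsection*{Case (2)}
Here $\Delta=\psi^2(1.1\psi^2-3\psi+2.11)-0.3\psi+4.85\geq4.85-0.3\psi>0$ on $I$, and
\begin{align*}
PR&=-1.1\psi^5+3.15\psi^4+1.61\psi^3-7.05\psi^2-0.35\psi+1.5,\\
29E_{29}&=1.8\psi^6-1.35\psi^5-1.53\psi^4-4.05\psi^3-1.95\psi^2+17.4,\\
23E_{23}&=1.2\psi^6-0.45\psi^5-1.65\psi^4-3.15\psi^3-2.55\psi^2+13.8 .
\end{align*}
Write $\lvert\psi\rvert=1.6u$ and use $u^j\leq(ju^6+6-j)/6$. The four middle terms of $29E_{29}$ total at most $28.5u^6+17.33$ in absolute value, while $1.8\psi^6\geq30u^6$. So $E_{29}>0$, and in particular $\Delta>Q$.

On $I$, the set where $P<0$ lies in $[-\frac43,\frac12]$. On $[0,\frac12]$, a termwise estimate gives $23E_{23}\geq12.65$. For $\psi\leq0$ the same bound follows from $1.2\psi^6-1.65\psi^4\geq-0.47$ and $-3.15\psi^3-2.55\psi^2\geq-0.25$. Thus $E_{23}\geq0.55$, and it suffices to show that $P^2R^2/\Delta\leq0.8$ where $P<0$.

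If $R\leq0$, then $\lvert\psi\rvert\leq\frac12$. So $0\leq PR\leq1.5-0.35\psi-5\psi^2\leq1.51$ and $\Delta\geq4.7$, which suffices.

If $R>0$, then $\psi\leq-0.48$. So $\Delta>Q\geq(2\sqrt2+0.48)\lvert PR\rvert\geq3.3\lvert PR\rvert$. With $\psi=-1-j$ and $j\geq-0.52$,
\[ \lvert PR\rvert=2.56+0.48j-18.02j^2-21.99j^3-8.65j^4-1.1j^5\leq2.56+0.48j-6.5j^2\leq2.57 . \]
Hence $P^2R^2/\Delta\leq2.57/3.3<0.8$.

\end{document}
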